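\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\DG}{\mathbf{DG}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
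\DeclareMathOperator{\hocolim}{hocolim}

\title[Formal completion via infinitesimal neighborhoods]
{Categorical formal completion via infinitesimal neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In answer to a question of Kontsevich, Efimov showed that the formal completion of a separated Noetherian scheme along a closed subscheme can be recovered as a derived double centralizer. We give a short proof of his theorem. The category along which one completes is the colimit of the bounded derived categories of the infinitesimal neighborhoods, and on each neighborhood the double centralizer is computed by the Yoneda lemma.

The proof uses neither local cohomology nor explicit formulas for homotopy limits of DG algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of Efimov's comparison between categorical and geometric formal completion \cite[Theorems 1.1 and 5.4]{Ef}. The categorical construction was proposed by Kontsevich and developed in \cite{Ef}.

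The argument is already visible in the affine case. Let $R$ be a commutative Noetherian ring, $I\subset R$ an ideal, and $\cT\subset D(R)$ the category of complexes whose total cohomology is finitely generated and supported on $V(I)$. The derived double centralizer of $\cT$ is, up to passing to the opposite, the algebra of derived endomorphisms of the forgetful functor $\omega$ on $\cT$. By the Artin--Rees lemma, $\cT$ is the colimit of the categories $\cT_n=D^b_{coh}(R/I^n)$. On $\cT_n$ the forgetful functor is represented by $R/I^n$. Hence
\begin{equation}
\bR\End(\omega)\cong\holim_n\bR\End(\omega|_{\cT_n})\cong\holim_nR/I^n\cong\widehat R_I.
\end{equation}
The first map is restriction of natural transformations, so it respects products by construction.

The same computation works on any Noetherian scheme $X$. Write $D(X)=D(\QCoh X)$, and let $D^b_{coh,Y}(X)$ consist of the complexes with bounded coherent cohomology supported on $Y$. We prove the following statement (see Theorem \ref{main}).

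\begin{theo}\label{intro-main}
For a Noetherian scheme $X$ and a closed subscheme $Y\subset X$, there is an equivalence which makes the square below commute:
\begin{equation}\label{square}
\begin{CD}
D(X) @= D(X)\\
@VVV @VV{\bL\kappa^*}V\\
\widehat{D(X)}_{D^b_{coh,Y}(X)} @>{\cong}>> D_{alg}(\widehat X_Y).
\end{CD}
\end{equation}
\end{theo}

The two categories in the bottom row are recalled in Section \ref{definition} and Subsection \ref{algebraizable}. In \cite{Ef} the scheme is also assumed separated; this plays no role here.

Efimov's proof passes to the endomorphism algebra of a compact generator and applies Grothendieck's formula for local cohomology. This gives an isomorphism of complexes. To make it multiplicative, he constructs by explicit formulas an action of a homotopy limit of DG algebras on a homotopy colimit of modules. The resulting map must then be compared with the isomorphism of complexes and with the map from the original algebra \cite[Section 5.1]{Ef}. We take a colimit of categories instead of a colimit of modules. The isomorphism, its multiplicativity and the commutativity of \eqref{square} are then all read off from one square of DG categories, \eqref{key}. To form that square we use To\"en's general description of functors into module categories \cite{To}.

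Several other proofs treat rings. An earlier affine result is due to Dwyer, Greenlees and Iyengar \cite{DGI}. Porta, Shaul and Yekutieli \cite{PSY} compute the cohomology algebra of the double centralizer of a compact generator of the torsion complexes, for any weakly proregular ideal, using the Matlis--Greenlees--May equivalence. Minamoto \cite{Mi} expresses a derived bidual as a homotopy limit over an undercategory and then argues by cofinality. For smooth proper schemes over $\mathbb Z$ or $\mathbb F_p$, Gao \cite{Ga} has recently obtained a solid refinement of the comparison.

The ingredients of our proof are known; what we contribute is the deduction of Theorem \ref{intro-main} from them. The description of completion by evaluation functors restates Efimov's definition, and is made explicit in \cite[Section 2.2]{Ga}. The Yoneda lemma is applied to evaluation functors in \cite{Ef} as well, and in \cite[Lemma 3.14]{KS}. The colimit statement, Lemma \ref{union}, is a form of \cite[Lemma 2.1]{Or}, and has an ind-coherent counterpart in \cite{GR}. We prove it in full by the classical Artin--Rees argument, for which compare \cite[1.15]{Ke2}. The theorem of \cite{Ef} on adeles is not discussed here.

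Section \ref{preliminaries} lists the general facts that we use. Section \ref{definition} recalls categorical formal completion. Section \ref{comparison} contains the proof.

\section{Preliminaries}\label{preliminaries}

Schemes and DG categories are taken over an arbitrary commutative ring $k$. We write $D(\cA)$ for the derived category of right $\cA$-modules. A DG functor is called \emph{fully faithful} if it induces quasi-isomorphisms on morphism complexes.

Let $\DG$ be the $\infty$-category obtained from the model category of DG categories \cite{Ta} by inverting quasi-equivalences. We form it in a larger universe, so that categories of modules are among its objects. Diagrams of DG categories, and their homotopy limits and colimits, are understood in $\DG$.

For an essentially small DG category $\cC$, let $\cC^\vee$ be the DG category of h-projective \emph{left} $\cC$-modules. Thus $(\cA^{op})^\vee$ enhances $D(\cA)$.

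\begin{theo}[{\cite[Theorem 6.1, Corollary 6.4 and Section 7]{To}}]\label{toen}
The DG category $\cC^\vee$ is the internal Hom from $\cC$ to $k^\vee$ for the derived tensor product, and its functoriality in $\cC$ is restriction of modules. In particular, there are natural equivalences of mapping spaces
\begin{equation}\label{transpose}
\Map(\cB,\cC^\vee)\cong\Map(\cB\otimes^{\bL}\cC,k^\vee)\cong\Map(\cC,\cB^\vee).
\end{equation}
\end{theo}

Morphisms that correspond under \eqref{transpose} are called \emph{transposes} of each other; they are given by the same bimodule. As \eqref{transpose} is an adjunction, it applies to morphisms of diagrams too, and $(-)^\vee$ turns homotopy colimits into homotopy limits.

We only need limits and colimits of sequences. Filtered colimits of DG categories commute with cohomology, so they are homotopy colimits. Therefore, for pretriangulated DG categories, a morphism $\hocolim_n\cB_n\to\cB$ is an equivalence if and only if $\colim_nH^0(\cB_n)\to H^0(\cB)$ is one. The homotopy limit of a tower is the ordinary limit of a quasi-equivalent tower of fibrations. Its morphism complexes are thus the homotopy limits of those in the tower. In particular, a homotopy limit of fully faithful functors is fully faithful.

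\begin{defi}
The \emph{full image} of a DG functor $f:\cA\to\cC$ is the DG category $\Img(f)$ with the objects of $\cA$ and with morphism complexes $\Hom_{\cC}(fE,fF)$. It receives a DG functor from $\cA$.
\end{defi}

Up to equivalence under $\cA$, this is the full subcategory of $\cC$ on the essential image of $H^0(f)$. So it makes sense for any morphism $f$ in $\DG$, and
\begin{equation}\label{image}
\Img(gf)\cong\Img(f)\ \text{ under }\cA,\quad\text{if $g$ is fully faithful.}
\end{equation}

Finally, let $Z$ be a Noetherian scheme, and let $\Perf(Z)$ be the DG category of perfect complexes on it. The perfect complexes are the compact objects of $D(Z)$ and generate it (\cite[Theorem 3.1.1]{BvdB} and \cite[Tag 09T4]{St}). By derived Morita theory \cite{Ke1}, we get an equivalence
\begin{equation}\label{morita}
D(Z)\xrightarrow{\ \sim\ }D(\Perf(Z)),\qquad M\mapsto\bR\Hom(-,M).
\end{equation}
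We also use the equivalence $D^b(\Coh Z)\cong D^b_{coh}(Z)$ of \cite[2.2.2]{Il}.

\section{Categorical formal completion as a full image}\label{definition}

Let $\cA$ be a small DG category and $\cT\subset D(\cA)$ an essentially small thick subcategory. Let $\cB\subset(\cA^{op})^\vee$ be the full DG subcategory which enhances $\cT$. The transpose of this inclusion is the \emph{evaluation functor}
\begin{equation}
e:\cA^{op}\to\cB^\vee,\qquad E\mapsto\bigl(M\mapsto M(E)\bigr).
\end{equation}

\begin{defi}\label{completion}
The \emph{derived double centralizer} of $\cT$ is $\widehat\cA_{\cT}:=\Img(e)^{op}$. The \emph{formal completion} of $D(\cA)$ along $\cT$ is $\widehat{D(\cA)}_{\cT}:=D(\widehat\cA_{\cT})$. It receives a functor from $D(\cA)$, extension of scalars along $\cA\to\widehat\cA_{\cT}$.
\end{defi}

This is the definition of \cite[Section 3]{Ef}. There one takes $\cA$ h-projective over $k$, chooses an h-projective resolution $Q$ of the bimodule $(E,M)\mapsto M(E)$, and sets
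\begin{equation}
\Hom_{\widehat\cA_{\cT}}(E,F)=\Hom_{\cB^\vee}\bigl(Q(F,-),Q(E,-)\bigr).
\end{equation}
The DG functor $E\mapsto Q(E,-)$ represents $e$, since the two have the same bimodule.

\begin{remark}\label{choices}
In \cite{Ef} one may use any set that split-generates $\cT$, and any set of compact generators of the ambient category. Neither choice affects the completion.

First, if a full subcategory $\cB'\subset\cB$ split-generates $\cB$, then restriction $\cB^\vee\to(\cB')^\vee$ is an equivalence \cite{Ke1}. By \eqref{image}, the full image is unchanged.

Second, let $\cA'\subset\cA$ be a full subcategory which split-generates $\cA$, so that $D(\cA')\cong D(\cA)$. Then $\widehat{\cA'}_{\cT}$ is the full subcategory of $\widehat\cA_{\cT}$ on the objects of $\cA'$. It split-generates $\widehat\cA_{\cT}$, because extension of scalars preserves shifts, cones and summands. Hence $D(\widehat{\cA'}_{\cT})\cong D(\widehat\cA_{\cT})$, compatibly with the functors from $D(\cA')\cong D(\cA)$. This compares any set of compact generators with the category of all compact objects. For $D(X)$ we may therefore take $\cA=\Perf(X)$.
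\end{remark}

\section{Comparison with formal completions of Noetherian schemes}\label{comparison}

We prove a formal lemma about double centralizers, and then check its hypotheses for infinitesimal neighborhoods.

\subsection{Double centralizers and colimits of categories}

Let $\cdots\to\cA_2\to\cA_1$ be a tower of small DG categories, with compatible DG functors $\cA\to\cA_n$ from a small DG category $\cA$. Denote by $f:\cA\to\holim_n\cA_n$ the induced morphism.

\begin{lemma}\label{formal}
Let $\cT\subset D(\cA)$ and $\cT_n\subset D(\cA_n)$ be essentially small thick subcategories such that restriction of scalars takes $\cT_n$ into $\cT_{n+1}$ and into $\cT$. Suppose that

{\rm (i)} each $\cT_n$ contains the representable $\cA_n$-modules;

{\rm (ii)} the functor $\colim_n\cT_n\to\cT$ is an equivalence of ordinary categories.

\noindent Then $\widehat\cA_{\cT}\cong\Img(f)$ under $\cA$.
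\end{lemma}

\begin{proof}
Let $\cB\subset(\cA^{op})^\vee$ and $\cB_n\subset(\cA_n^{op})^\vee$ be the full DG subcategories which enhance $\cT$ and $\cT_n$. They form a subdiagram of the diagram of restriction functors. Transposing its inclusion, we obtain the evaluation functors $e:\cA^{op}\to\cB^\vee$ and $e_n:\cA_n^{op}\to\cB_n^\vee$ as the components of a morphism of diagrams. Passing to the limit gives a commutative square in $\DG$:
\begin{equation}\label{key}
\begin{CD}
\cA^{op} @>{e}>> \cB^\vee\\
@V{f^{op}}VV @VV{r}V\\
\holim_n\cA_n^{op} @>{e'}>> \holim_n\cB_n^\vee,
\end{CD}
\end{equation}
where $r$ is restriction and $e'=\holim_ne_n$.

By (ii), we have $\hocolim_n\cB_n\cong\cB$. Hence $r$ is an equivalence.

By (i), the Yoneda embedding $E\mapsto h_E$ takes $\cA_n$ into $\cB_n$. Since $M(E)=\Hom_{\cB_n}(h_E,M)$ as bimodules, $e_n$ is the composite of the two Yoneda embeddings
\begin{equation}
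\cA_n^{op}\to\cB_n^{op}\to\cB_n^\vee.
\end{equation}
Thus every $e_n$ is fully faithful, and so is $e'$.

Applying \eqref{image} to $r$ and to $e'$, we get equivalences under $\cA^{op}$:
\begin{equation}
(\widehat\cA_{\cT})^{op}=\Img(e)\cong\Img(re)\cong\Img(e'f^{op})\cong\Img(f)^{op}.
\end{equation}
It remains to take opposites.
\end{proof}

\subsection{Coherent complexes on infinitesimal neighborhoods}

From now on $X$ is a Noetherian scheme and $Y\subset X$ is a closed subscheme with ideal sheaf $\cI$. Let $\iota_n:Y_n\to X$ be the closed subscheme defined by $\cI^n$.

\begin{lemma}\label{union}
Direct images induce an equivalence
\begin{equation}
\colim_nD^b_{coh}(Y_n)\xrightarrow{\ \sim\ }D^b_{coh,Y}(X).
\end{equation}
\end{lemma}

\begin{proof}
We work in $D^b(\Coh Y_n)$ and $D^b(\Coh X)$, so all complexes are bounded with coherent terms. Direct image is exact and identifies $\Coh Y_n$ with the full subcategory of sheaves in $\Coh X$ killed by $\cI^n$. Call a complex on $X$ \emph{torsion} if all its terms are supported on $Y$. Any finite collection of torsion complexes lives on a single $Y_m$, together with all chain maps and homotopies between them.

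We claim that \emph{every complex $C$ with cohomology supported on $Y$ admits a quasi-isomorphism to a torsion complex.} Let $p$ be the least degree such that $C^p$ is not supported on $Y$. The sheaf of cycles $Z^p\subset C^p$ is an extension of $H^p(C)$ by $d(C^{p-1})$, so it is killed by a power of $\cI$. The Artin--Rees lemma, applied on a finite affine cover, gives a constant $c$ such that
\begin{equation}
\cI^mC^p\cap Z^p\subset\cI^{m-c}Z^p=0\qquad\text{for }m\gg0.
\end{equation}
For such $m$, the two-term subcomplex $\cI^mC^p\to d(\cI^mC^p)$ of $C$ is acyclic. In the quotient of $C$ by it, all terms of degree $\le p$ are supported on $Y$. Since $C$ is bounded, finitely many such quotients prove the claim.

The claim gives essential surjectivity. To prove fullness, let $M,N$ be complexes on $Y_n$. A morphism $M\to N$ in $D^b(\Coh X)$ is a fraction
\begin{equation}\label{roof}
M\xrightarrow{\ u\ }C\xleftarrow{\ s\ }N
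\end{equation}
with $s$ a quasi-isomorphism. The cohomology of $C$ is supported on $Y$, so by the claim we may take $C$ torsion. Then the fraction is defined on some $Y_m$ with $m\ge n$.

To prove faithfulness, suppose that a fraction \eqref{roof} on $Y_m$ becomes zero on $X$. Then $tu$ is null-homotopic for some quasi-isomorphism $t:C\to C'$ on $X$. By the claim we may take $C'$ torsion. Then $t$ and the homotopy are defined on some $Y_l$ with $l\ge m$, so the fraction is already zero on $Y_l$.
\end{proof}

\subsection{The algebraizable derived category}\label{algebraizable}

Derived inverse images give a tower of DG categories $\Perf(Y_n)$ under $\Perf(X)$. Following \cite[Section 5.2]{Ef}, let $\Perf_{alg}(\widehat X_Y)$ have the objects of $\Perf(X)$ and the morphism complexes
\begin{equation}
\Hom(E,F)=\holim_n\bR\Hom(\bL\iota_n^*E,\bL\iota_n^*F),
\end{equation}
with the composition of the homotopy limit. In other words,
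\begin{equation}\label{perfalg}
\Perf_{alg}(\widehat X_Y)=\Img\bigl(\Perf(X)\to\holim_n\Perf(Y_n)\bigr).
\end{equation}
(The particular model of the homotopy limit used in \cite{Ef} gives the same result: once the tower is replaced by a tower of fibrations, the ordinary limit of morphism complexes maps to that model by a quasi-isomorphism which respects composition.) One puts $D_{alg}(\widehat X_Y):=D(\Perf_{alg}(\widehat X_Y))$. The functor $\bL\kappa^*$ is extension of scalars along $\Perf(X)\to\Perf_{alg}(\widehat X_Y)$.

\begin{theo}\label{main}
There is an equivalence of DG categories under $\Perf(X)$,
\begin{equation}
\widehat{\Perf(X)}_{D^b_{coh,Y}(X)}\cong\Perf_{alg}(\widehat X_Y),
\end{equation}
where the left-hand side is the derived double centralizer. On derived categories it induces the commutative square \eqref{square}.
\end{theo}

\begin{proof}
Using the identifications \eqref{morita}, put
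\begin{equation}
\cA=\Perf(X),\quad\cA_n=\Perf(Y_n),\quad\cT=D^b_{coh,Y}(X),\quad\cT_n=D^b_{coh}(Y_n).
\end{equation}
For a closed embedding $\iota$, the adjunction $\bR\Hom(\bL\iota^*E,M)\cong\bR\Hom(E,\iota_*M)$ identifies restriction of scalars along $\bL\iota^*$ with $\iota_*$, compatibly with composition of embeddings. So restriction takes $\cT_n$ into $\cT_{n+1}$ and into $\cT$.

Condition (i) of Lemma \ref{formal} holds because a perfect complex on the Noetherian scheme $Y_n$ has bounded coherent cohomology. Condition (ii) is Lemma \ref{union}. By Lemma \ref{formal} and \eqref{perfalg}, we have $\widehat\cA_{\cT}\cong\Perf_{alg}(\widehat X_Y)$ under $\cA$. The vertical arrows of \eqref{square} are the extensions of scalars from $\cA$ to these two DG categories, so the square commutes.
\end{proof}

\begin{cor}
Let $R$ be a commutative Noetherian $k$-algebra and $I\subset R$ an ideal. If $M\in D(R)$ split-generates $D^b_{coh,V(I)}(\Spec R)$, then its derived double centralizer is quasi-isomorphic, as a DG algebra, to the $I$-adic completion $\widehat R_I$.
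\end{cor}

\begin{proof}
Take endomorphisms of $\cO_X$ in Theorem \ref{main}, with $X=\Spec R$. By Remark \ref{choices}, the left-hand side gives the double centralizer of $M$. The right-hand side gives $\holim_nR/I^n$, which is $\widehat R_I$ because the transition maps are surjective.
\end{proof}

\end{document}
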